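\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Thin multiplicatively independent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set of positive integers is multiplicatively independent if no integer can be factored into its elements in two different ways. Kiss and S\'andor recently found an asymptotic basis of order 2 in which the products of two elements are distinct. We show that an asymptotic basis of order 2 can be multiplicatively independent and, at the same time, have only $O(\sqrt{x})$ elements up to $x$, which is optimal. For every order $h\ge 2$ we obtain multiplicatively independent bases with any prescribed regular growth between $C_hx^{1/h}$ and $x/\log x$. The main step is to prove that every set of lower density greater than $1/2$ contains an asymptotic basis of order $h$ with $O(x^{1/h})$ elements up to $x$.
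\end{abstract}

\section{Introduction}

Let $A$ be a set of positive integers, and let $A(x)$ be the number of its elements not exceeding $x$. Given $h\ge 2$, we call $A$ an asymptotic basis of order $h$ if all but finitely many positive integers are sums of $h$ of its elements. We call $A$ a multiplicative Sidon set if $ab=cd$ with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$. We call $A$ multiplicatively independent if a relation
\[
a_1^{e_1}a_2^{e_2}\cdots a_k^{e_k}=1
\]
with distinct $a_1,\dots,a_k\in A$ and integers $e_1,\dots,e_k$ forces $e_1=\dots=e_k=0$. In such a set all products, with any number of factors, are distinct. In particular it is a multiplicative Sidon set.

Counting the possible sums shows that $A(x)\gg x^{1/h}$ for every asymptotic basis of order $h$, and the basis is called thin if $A(x)\ll x^{1/h}$. The first thin bases were given by Raikov \cite{Ra} and St\"ohr \cite{St}, and Cassels \cite{Ca} found examples with $A(x)\sim cx^{1/h}$; see \cite{Na} for an account. These constructions use digits and arithmetic progressions. When the basis has to satisfy a further arithmetic condition, the usual method is to select its elements independently at random, as in \cite{Er56, Wi, Vu, Ta}. That method needs at least of the order of $(x\log x)^{1/h}$ elements up to $x$.

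Kiss and S\'andor \cite{KS} proved that a multiplicative Sidon set can be an asymptotic basis of order 2. They delete the solutions of $ab=cd$ from a random set, and the basis they obtain has $A(x)\asymp x^{4/7}$. We exclude all multiplicative relations and reach the smallest possible order of magnitude.

\begin{theorem}\label{main}
There is a multiplicatively independent asymptotic basis $A$ of order $2$ with $A(x)\ll\sqrt{x}$.
\end{theorem}

One cannot go further and ask for pairwise coprime elements. Such a set has at most one even element and $O(x/\log x)$ elements up to $x$, so almost no odd number is a sum of two of them.

Our second theorem treats every order and the whole range of counting functions.

\begin{theorem}\label{range}
For every $h\ge2$ there is a constant $C_h>0$ with the following property. Let $f$ be a function on some interval $[x_0,\infty)$ such that $f(x)/x^{1/h}$ is nondecreasing, $f(x)/x$ is nonincreasing, and
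\[
C_hx^{1/h}\le f(x)\le \frac{x}{\log x}.
\]
Then there is a multiplicatively independent asymptotic basis $A$ of order $h$ with $A(x)\sim f(x)$.
\end{theorem}

At the lower end we get bases with $A(x)\sim cx^{1/h}$ for every $c\ge C_h$, and only the value of $C_h$ could be improved. The upper end is exact, because Erd\H{o}s \cite{Er38} showed that every multiplicative Sidon set satisfies $A(x)\le(1+o(1))x/\log x$.

Both theorems follow from a result on arbitrary dense sets. Let $P(a)$ be the largest prime factor of $a$, with $P(1)=1$.

\begin{theorem}\label{dense}
Let $h\ge2$, and let $G$ be a set of positive integers with $\liminf_{x\to\infty}G(x)/x>1/2$.
\begin{itemize}
\item[(i)] The set $G$ contains a thin asymptotic basis $A$ of order $h$. More precisely,
\begin{equation}\label{regular}
A(y)-A(x)\ll y^{1/h}-x^{1/h}+y^{2/(3h)}\qquad(0\le x\le y).
\end{equation}
\item[(ii)] Suppose also that $P(a)>a^{\theta}$ for all $a\in G$, where $1/h<\theta<1$ is fixed. Then the basis in (i) can be chosen so that the primes $P(a)$, $a\in A$, are distinct.
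\end{itemize}
\end{theorem}

The even numbers show that $1/2$ is the right threshold for every $h$.

The size of a basis of order 2 can also be measured by the number $r(A,n)$ of solutions of $a+a'=n$ with $a<a'$ in $A$. Erd\H{o}s \cite{Er56} proved that $r(A,n)\asymp\log n$ is possible. A short separate argument shows that this too is compatible with multiplicative independence.

\begin{theorem}\label{logn}
There is a multiplicatively independent set $A$ with $r(A,n)\asymp\log n$ for all large $n$.
\end{theorem}

We do not know whether the basis in Theorem \ref{main} can also satisfy $r(A,n)\ll\log n$.

Several ingredients come from earlier work. Giving each element a large prime factor of its own is a familiar way of avoiding multiplicative relations. It was used recently by van Doorn, Monticone and Tang \cite{DMT} to build multiplicative Sidon sets with small gaps. The sets $X_i$ in Section 3.4 are a modular form of the perturbed digit sets of Cassels \cite{Ca}, and the idea of enlarging an evenly distributed basis to one of prescribed growth is also his. The iteration in Section 3.3, which avoids the logarithmic loss, is modelled on the amplification of probabilities by alternating AND and OR gates, due to Moore and Shannon \cite{MS} and Valiant \cite{Va}.

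We use the following notation. The symbols $\ll$, $\asymp$, $\sim$, $O$ and $o$ have their usual meaning. We write $\Z_N=\Z/N\Z$, and $\bar a$ for the class of the integer $a$ in $\Z_N$. An arc is the image in $\Z_N$ of at most $N$ consecutive integers. Sums and differences of sets are taken elementwise. For an abelian group $H$, an element $\lambda\in H$, an integer $m$ and a set $D$ of integers, we put $m\cdot H=\{mx:x\in H\}$ and $D\lambda=\{e\lambda:e\in D\}$. Intervals consist of integers whenever they occur in sumsets or are counted.

\section{Probabilistic tools}

Apart from first moment estimates, the proof of Theorem \ref{dense} needs only the following inequality \cite{Ho}.

\begin{lemma}[Hoeffding]\label{hoeffding}
Let $X$ be a sum of $s$ independent random variables with values in $[0,b]$, and let $t>0$. Then each of the events $X\ge\EE(X)+t$ and $X\le\EE(X)-t$ has probability at most $\exp(-2t^2/(sb^2))$.
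\end{lemma}

The next lemma is used only for Theorem \ref{logn}. A finite family of random variables is negatively associated if any two nondecreasing functions of disjoint subfamilies have nonpositive covariance. The following facts can be found in \cite{DR}.

\begin{lemma}\label{na}
\begin{itemize}
\item[(i)] Random variables with values in $\{0,1\}$ whose sum is always at most $1$ are negatively associated.
\item[(ii)] A union of independent negatively associated families is negatively associated. Nondecreasing functions of pairwise disjoint parts of a negatively associated family are negatively associated.
\item[(iii)] Chernoff's bounds hold for a sum $X$ of negatively associated variables with values in $\{0,1\}$. In particular,
\[
\PP\big(|X-\EE(X)|\ge\EE(X)/2\big)\le2\exp(-\EE(X)/12).
\]
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{dense}}

\subsection{Outline of the proof}

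Fix $\delta>0$ such that $G(x)\ge(1/2+3\delta)x$ for all large $x$, and put
\[
K=h+\lceil1/\delta\rceil,\qquad M=2^hK,\qquad \varepsilon_0=2^{-6h(h+2)-1}.
\]
Throughout this section $N$ is a sufficiently large power of $2^h$, and
\[
G_N=G\cap(\delta N,MN],\qquad J_N=(KN,MN]\cap\Z.
\]
The sets $J_N$ cover all large integers, so our task is to represent the members of $J_N$ by $O(N^{1/h})$ elements of $G_N$. Implied constants and rates of convergence depend only on $h$, $G$, $\delta$ and $\theta$.

There are three lemmas. The first one replaces $G$, at a bounded cost, by a set of residues of density close to $1$.

\begin{lemma}\label{lift}
There are sets $Y,V\subseteq\Z_N$ with $|Y|\ge(1-\varepsilon_0)N$ and $|V|\ll1$ which have the following property. If $n\in J_N$ and $\bar n=y_1+\dots+y_h$ with $y_1,\dots,y_h\in Y$, then $n=a_1+\dots+a_h$ for some $a_i\in G_N$ with $\bar a_i\in y_i+V$.
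\end{lemma}

The second lemma is the main one. It attaches small subsets of $Y$, which we call blocks, to all the points of a large subgroup, with no exceptions. The size of a block is at most twice the $h$th root of the index of the subgroup.

\begin{lemma}\label{blocks}
Let $Y\subseteq\Z_N$ with $|Y|\ge(1-\varepsilon_0)N$. There are a power of two $S=N^{o(1)}$ and sets $Q,T\subseteq\Z_N$ with
\[
|Q|=N^{o(1)},\qquad T+H=\Z_N,\qquad\text{where } H=S^h\cdot\Z_N,
\]
and independent random sets $B_i(x)$, for $1\le i\le h$ and $x\in H$, such that the following hold.
\begin{itemize}
\item[(a)] In every outcome, $B_i(x)\subseteq Y\cap(x+Q)$ and $|B_i(x)|\le2S$.
\item[(b)] In every outcome, for all $x_1,\dots,x_h\in H$,
\[
B_1(x_1)+\dots+B_h(x_h)\supseteq x_1+\dots+x_h+T.
\]
\item[(c)] There are functions $\omega_i:\Z_N\to[0,\infty)$ with $\sum_z\omega_i(z)\le3S$ such that $\PP(y\in B_i(x))\le\omega_i(y-x)$ for all $x\in H$ and $y\in\Z_N$.
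\end{itemize}
\end{lemma}

In the third lemma we place the blocks along a randomly translated thin basis of $H$. For a set $F$ of integers and a set $\Pi$ of primes, let
\[
F[\Pi]=\{a\in F:\ P(a)\notin\Pi,\ \text{and}\ P(a)\ne P(a')\ \text{for all}\ a'\in F\setminus\{a\}\}.
\]

\begin{lemma}\label{round}
There is a random set $F\subseteq G_N$ with the following properties.
\begin{itemize}
\item[(a)] In every outcome, $|F|\ll N^{1/h}$ and each $n\in J_N$ is a sum of $h$ elements of $F$.
\item[(b)] With probability $1-o(1)$, all intervals $I$ of integers satisfy
\begin{equation}\label{local}
|F\cap I|\ll N^{1/h-1}|I|+N^{2/(3h)}.
\end{equation}
\item[(c)] Under the hypothesis of Theorem \ref{dense}(ii), we have
\[
\PP\big(n\text{ is not a sum of $h$ elements of }F[\Pi]\big)\le\big(|\Pi|+N^{1/h}\big)N^{-\theta+o(1)},
\]
uniformly for $n\in J_N$ and for fixed finite sets $\Pi$ of primes.
\end{itemize}
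\end{lemma}

We now deduce Theorem \ref{dense}. In both parts we choose, for each large power $N$ of $2^h$, a set $A_N\subseteq G_N$ which satisfies \eqref{local} and represents every $n\in J_N$ as a sum of $h$ elements. The union $A$ of these sets is then an asymptotic basis of order $h$ contained in $G$. A real number $t>0$ lies in $O(1)$ of the intervals $(\delta N,MN]$, and $N\asymp t$ for each of them. Hence, with the sum taken over powers of $2^h$,
\[
A(y)-A(x)\ll\int_x^yt^{1/h-1}\,dt+\sum_{N<y/\delta}N^{2/(3h)}\ll y^{1/h}-x^{1/h}+y^{2/(3h)},
\]
which is \eqref{regular}.

For part (i), let $A_N$ be any outcome of $F$ which satisfies \eqref{local}.

For part (ii), fix an integer $\nu$ with $\nu(\theta-1/h)>1$. We choose the sets $A_N$ in increasing order of $N$, each inside a union of $\nu$ outcomes of the corresponding set $F$. Suppose that the sets $A_{N'}$ with $N'<N$ have been fixed. By Lemma \ref{round}(a), their union $A'$ has $O(N^{1/h})$ elements, and the implied constant does not depend on where the induction starts. Take independent copies $F_1,\dots,F_\nu$ of $F$, and put
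\[
\Pi_j=\{P(a):a\in A'\cup F_1\cup\dots\cup F_{j-1}\},\qquad A_N=\bigcup_{j=1}^{\nu}F_j[\Pi_j].
\]
If $P$ is injective on $A'$, then by construction it is injective on $A'\cup A_N$. We always have $|\Pi_j|\ll N^{1/h}$. Apply Lemma \ref{round}(c) to $F_j$ conditionally on $F_1,\dots,F_{j-1}$, for $j=1,\dots,\nu$. This shows that a given $n\in J_N$ fails to be a sum of $h$ elements of $A_N$ with probability at most
\[
N^{-\nu(\theta-1/h)+o(1)}=o(1/N).
\]
Thus, with probability $1-o(1)$, every $n\in J_N$ is represented and all the sets $F_j$ satisfy \eqref{local}. We fix such an outcome and pass to the next $N$. This proves Theorem \ref{dense}, subject to the three lemmas.

\subsection{Proof of Lemma \ref{lift}}

For an integer $1\le m\le M$ and $y\in\Z_N$, let
\[
g_m(y)=\frac1m\,|\{a\in G_N:\ a\le mN,\ \bar a=y\}|.
\]
Then $0\le g_m\le1$, and the mean value of $g_m$ is at least $(G(mN)-\delta N)/(mN)\ge1/2+2\delta$.

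Let $s$ be a large constant. Choose $v_1,\dots,v_s,w_1,\dots,w_s\in\Z_N$ independently and uniformly. Let $W$ be the set of all sums of $h-2$ of the $w_j$, with repetition allowed, so that $W=\{0\}$ if $h=2$. Let $Y$ consist of those $y\in\Z_N$ for which the three averages
\[
\frac1s\sum_{j=1}^sg_m(y+w_j),\qquad\frac1s\sum_{j=1}^sg_m(y+v_j),\qquad\frac1s\sum_{j=1}^sg_m(y-w-v_j)
\]
exceed $1/2+\delta$ for every $m\le M$ and every $w\in W$. We apply Lemma \ref{hoeffding} to each average, conditioning on $w_1,\dots,w_s$ for the third one. For each $y$ this gives
\[
\PP(y\notin Y)\le M(2+s^{h-2})\exp(-2\delta^2s)\le\varepsilon_0
\]
if $s$ is large enough. We may therefore fix the $v_j$ and $w_j$ so that $|Y|\ge(1-\varepsilon_0)N$. Let $V$ consist of all the residues $w_j$, $v_j$ and $-w-v_j$, where $1\le j\le s$ and $w\in W$. Then $|V|\ll1$.

Let $n$ and $y_1,\dots,y_h$ be as in the lemma. For $3\le i\le h$, the first average with $m=1$ provides an index $j_i$ and an element $a_i\in G_N$ with $a_i\le N$ and $\bar a_i=y_i+w_{j_i}$. Put
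\[
w=\sum_{i=3}^hw_{j_i}\in W,\qquad n'=n-\sum_{i=3}^ha_i,\qquad m=\left\lfloor\frac{n'-1}{N}\right\rfloor.
\]
The class of $n'$ is $y_1+y_2-w$, and $1/\delta<K-h+2\le m<M$. By the second average at $y_1$ and the third at $y_2$, there is an index $j$ with
\begin{equation}\label{pigeon}
mg_m(y_1+v_j)+mg_m(y_2-w-v_j)>(1+2\delta)m>m+1.
\end{equation}
The interval $[1,n'-1]$ contains $[1,mN]$, and it has at most $m+1$ members $a$ in the class $y_1+v_j$. At least $mg_m(y_1+v_j)$ of them satisfy $a\in G_N$, and at least $mg_m(y_2-w-v_j)$ of them satisfy $n'-a\in G_N$. By \eqref{pigeon}, some $a$ satisfies both conditions. We take $a_1=a$ and $a_2=n'-a$. \qed

\subsection{Proof of Lemma \ref{blocks}}

We pass through a decreasing chain of subgroups. At each step the proportion of points without a block is roughly squared, while the blocks lose only a factor close to $1$ in efficiency.

Let $R\ge\max(8,h)$ be a power of two and let $L=R^2$. For $0\le r<R$ define the sets of integers
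\begin{align*}
D_{1,r}&=\{u+rL:\ 0\le u<L\},\\
D_{i,r}&=\{uL^{i-1}+r:\ 0\le u<L\}\qquad(1<i<h),\\
D_{h,r}&=\{uL^{h-1}+r:\ -2R\le u<L\}.
\end{align*}
Each of them lies in $[-L^h,L^h]$ and has at most $L+2R$ elements. For fixed $i$, the $R$ sets $D_{i,r}$ are pairwise disjoint. Moreover, for every choice of $r_1,\dots,r_h$,
\begin{equation}\label{digits}
D_{1,r_1}+\dots+D_{h,r_h}\supseteq[0,L^h).
\end{equation}
Indeed, the left side is the interval $[-2RL^{h-1},L^h)$ translated by $r_1L+r_2+\dots+r_h$, and this number lies between $0$ and $R(L+h)\le2RL^{h-1}$.

The following proposition is one step of the iteration.

\begin{proposition}\label{step}
Let $\Gamma$ be a cyclic group whose order is a power of two and at least $L^h$, and put $\Gamma'=L^h\cdot\Gamma$. Let $Z\subseteq\Gamma$ with $|Z|\le\varepsilon|\Gamma|$. Then there are a generator $\lambda$ of $\Gamma$, an element $\tau\in\Gamma$ and a set $Z'\subseteq\Gamma'$ with
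\[
|Z'|\le R^{6h}\varepsilon^2|\Gamma'|
\]
such that, for every $x\in\Gamma'\setminus Z'$ and every $i$, the set $x+\tau+D_{i,r}\lambda$ meets $Z$ for at most one index $r$.
\end{proposition}

\begin{proof}
Choose $(\lambda,\tau)$ uniformly among the $|\Gamma|^2/2$ possible pairs, and let $Z'$ be the set of $x\in\Gamma'$ for which the conclusion fails. Fix $x\in\Gamma'$ and distinct integers $e,e'\in[-L^h,L^h]$. For given $z,z'\in Z$, the equations
\[
x+\tau+e\lambda=z,\qquad x+\tau+e'\lambda=z'
\]
imply $(e-e')\lambda=z-z'$. This leaves at most $|e-e'|\le2L^h$ values of $\lambda$, each of which determines $\tau$. Therefore
\[
\PP(x+\tau+e\lambda\in Z\ \text{and}\ x+\tau+e'\lambda\in Z)\le4L^h\varepsilon^2.
\]
If $x\in Z'$, then this event occurs for some $i$ and two elements $e,e'$ of $\bigcup_rD_{i,r}$, which are distinct because the union is disjoint. The union has at most $2R^3$ elements, so it contains at most $2R^6$ unordered pairs. Hence
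\[
\PP(x\in Z')\le h\cdot2R^6\cdot4R^{2h}\varepsilon^2\le R^{2h+8}\varepsilon^2\le R^{6h}\varepsilon^2.
\]
It remains to take a pair $(\lambda,\tau)$ for which $|Z'|$ is at most its expectation.
\end{proof}

\subsubsection{The chain of subgroups}

Put
\[
R_k=2^{h+k},\qquad L_k=R_k^2,\qquad\varepsilon_k=R_{k+2}^{-6h}\,2^{-2^k}.
\]
This agrees with the earlier value of $\varepsilon_0$. Since $R_kR_{k+2}=R_{k+1}^2$, we have $\varepsilon_k=R_k^{6h}\varepsilon_{k-1}^2$ for $k\ge1$. Write $D_{i,r}^{(k)}$ for the set $D_{i,r}$ with $R=R_k$.

Let $d$ be the least integer with $2^{2^d}>N$, and let $S=L_1L_2\cdots L_d$. Then $d\ll\log\log N$ and $\log S\ll d^2$, so $S=N^{o(1)}$. As $S$ and $N$ are powers of two, $S^h$ divides $N$. From $\sum_{k\ge1}1/R_k\le1/4$ we get
\begin{equation}\label{products}
\prod_{k=1}^d(L_k+2R_k)=S\prod_{k=1}^d\Big(1+\frac2{R_k}\Big)\le2S,\qquad\prod_{k=1}^d\frac{R_k}{R_k-1}\le\frac43.
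\end{equation}

Start with $H_0=\Z_N$ and $Z_0=\Z_N\setminus Y$. For $k=1,\dots,d$, apply Proposition \ref{step} to $Z_{k-1}\subseteq H_{k-1}$ with $R=R_k$. We obtain a generator $\lambda_k$ of $H_{k-1}$, an element $\tau_k\in H_{k-1}$, and a set
\[
Z_k\subseteq H_k=L_k^h\cdot H_{k-1}\qquad\text{with}\qquad|Z_k|\le\varepsilon_k|H_k|.
\]
The last group is $H_d=H$. Since $\varepsilon_d<1/N$, the set $Z_d$ is empty.

Define $Q_0=T_0=\{0\}$ and
\[
Q_k=Q_{k-1}+\tau_k+[-L_k^h,L_k^h]\lambda_k,\qquad T_k=T_{k-1}+h\tau_k+[0,L_k^h)\lambda_k,
\]
and take $Q=Q_d$ and $T=T_d$. Then $|Q|\le3^dS^h=N^{o(1)}$. Since $h\tau_k+[0,L_k^h)\lambda_k+H_k=H_{k-1}$, induction gives $T_k+H_k=\Z_N$ for every $k$.

\subsubsection{The blocks}

We define a random set $B_{i,k}(x)$ for each $x\in H_k\setminus Z_k$ by recursion on $k$. Let $B_{i,0}(x)=\{x\}$. If $k\ge1$ and $x\in H_k\setminus Z_k$, then at least $R_k-1$ indices $r$ satisfy
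\[
x+\tau_k+D^{(k)}_{i,r}\lambda_k\subseteq H_{k-1}\setminus Z_{k-1}.
\]
Choose one of them uniformly at random and put
\[
B_{i,k}(x)=\bigcup_{e\in D^{(k)}_{i,r}}B_{i,k-1}(x+\tau_k+e\lambda_k),
\]
where each set on the right is sampled afresh, independently of all other choices. As $Z_d$ is empty, $B_i(x)=B_{i,d}(x)$ is defined for every $x\in H$. We sample these sets independently for the different pairs $(i,x)$.

By induction, $B_{i,k}(x)$ lies in $Y\cap(x+Q_k)$ and has at most $\prod_{j\le k}(L_j+2R_j)$ elements. Together with \eqref{products}, this proves (a).

For (b), we show that for all $x_1,\dots,x_h\in H_k\setminus Z_k$, whatever the random choices are,
\[
B_{1,k}(x_1)+\dots+B_{h,k}(x_h)\supseteq x_1+\dots+x_h+T_k.
\]
This is clear for $k=0$. For $k\ge1$, let $r_i$ be the index chosen in the definition of $B_{i,k}(x_i)$, and let $e\in[0,L_k^h)$ be an integer. By \eqref{digits} we can write $e=e_1+\dots+e_h$ with $e_i\in D^{(k)}_{i,r_i}$. By the induction hypothesis, the left side contains
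\[
\sum_{i=1}^hB_{i,k-1}(x_i+\tau_k+e_i\lambda_k)\supseteq x_1+\dots+x_h+h\tau_k+e\lambda_k+T_{k-1}.
\]
Taking the union over $e$ completes the induction.

For (c), let $\omega_{i,0}$ be the indicator function of $\{0\}$, and let
\[
\omega_{i,k}(z)=\frac1{R_k-1}\sum_{r=0}^{R_k-1}\ \sum_{e\in D^{(k)}_{i,r}}\omega_{i,k-1}(z-\tau_k-e\lambda_k).
\]
Each index $r$ is chosen with probability at most $1/(R_k-1)$. So the union bound and induction give $\PP(y\in B_{i,k}(x))\le\omega_{i,k}(y-x)$. By \eqref{products}, the function $\omega_i=\omega_{i,d}$ satisfies
\[
\sum_z\omega_i(z)\le\prod_{k=1}^d\frac{R_k(L_k+2R_k)}{R_k-1}\le3S.
\]
This proves Lemma \ref{blocks}. \qed

\subsection{Proof of Lemma \ref{round}}

Take $Y$ and $V$ from Lemma \ref{lift}, and apply Lemma \ref{blocks} to $Y$. The number $\ell=N^{1/h}/S$ is an integer, and $|H|=\ell^h=N^{1-o(1)}$. Consider the following subsets of $H$:
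\[
X_i=\{S^hu(\ell^{h-1}+\ell^{i-1}):0\le u<\ell\}\quad(1\le i<h),\qquad X_h=\{S^hu\ell^{h-1}:0\le u<\ell\}.
\]
The set $X_h$ is a subgroup of $H$. Expansion in base $\ell$ shows that $X_1+\dots+X_{h-1}$ meets each of its cosets in $H$, so $X_1+\dots+X_h=H$. Also, each $X_i$ has exactly one element in each of the $\ell$ arcs $[uN/\ell,(u+1)N/\ell)$. Consequently
\begin{equation}\label{arcs}
|X_i\cap I|\le\ell|I|/N+2\qquad\text{for every arc }I.
\end{equation}

Independently of the blocks, choose $(t_1,\dots,t_h)$ uniformly among the $h$-tuples of elements of $H$ with sum $0$. Each $t_i$ is uniform on $H$. If $h\ge3$, any two of them are independent. Define
\[
B=\bigcup_{i=1}^h\bigcup_{x\in X_i}B_i(x+t_i),\qquad F=\{a\in G_N:\ \bar a\in B+V\}.
\]

\subsubsection{Proof of (a)}

We have $|B|\le2hS\ell=2hN^{1/h}$, so $|F|\le M|V||B|\ll N^{1/h}$.

Let $n\in J_N$. Fix $x_1\in X_1,\dots,x_h\in X_h$ with $\bar n\in x_1+\dots+x_h+T$. These elements do not depend on the random choices. Since the $t_i$ sum to $0$, Lemma \ref{blocks}(b) gives $\bar n=y_1+\dots+y_h$ with $y_i\in B_i(x_i+t_i)\subseteq Y$. Put $Q'=Q+V$, so that $|Q'|=N^{o(1)}$. By Lemma \ref{lift}, in every outcome there is a representation
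\begin{equation}\label{rep}
n=a_1+\dots+a_h,\qquad a_i\in F,\qquad\bar a_i\in x_i+t_i+Q'.
\end{equation}

\subsubsection{Proof of (b)}

Condition on $t_1,\dots,t_h$. For an index $i$ and an arc $I$, the sum
\[
\sum_{x\in X_i}|B_i(x+t_i)\cap I|
\]
has $\ell$ independent terms, each in $[0,2S]$. By Lemma \ref{blocks}(c) and \eqref{arcs}, its expectation is at most
\[
\sum_z\omega_i(z)\,|X_i\cap(I-t_i-z)|\le3N^{1/h-1}|I|+6S.
\]
By Lemma \ref{hoeffding}, the sum exceeds its expectation by $N^{2/(3h)}$ or more with probability at most $\exp(-N^{1/(3h)}/(2S))$. There are at most $N^2$ nonempty arcs, and $S=N^{o(1)}$. Hence, with probability $1-o(1)$, all arcs $I$ satisfy
\[
|B\cap I|\ll N^{1/h-1}|I|+N^{2/(3h)}.
\]
Since $|V|\ll1$, the same bound then holds for $B+V$. The part of an interval of integers lying in $[1,MN]$ splits into at most $M$ intervals of length at most $N$, and each of these maps injectively onto an arc. This gives \eqref{local}.

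\subsubsection{Proof of (c)}

Fix $n\in J_N$, and let $x_1,\dots,x_h$ be as in the proof of (a). Every $a\in G_N$ has $P(a)>(\delta N)^\theta$, so any given prime is the largest prime factor of $O(N^{1-\theta})$ elements of $G_N$. For a fixed $a$, the event $\bar a\in x_i+t_i+Q'$ has probability at most $|Q'|/|H|=N^{-1+o(1)}$. Thus, for every fixed finite set $\Lambda$ of primes,
\begin{equation}\label{avoid}
\PP\big(\text{some }a\in G_N\text{ has }\bar a\in x_i+t_i+Q'\text{ and }P(a)\in\Lambda\big)\le|\Lambda|N^{-\theta+o(1)}.
\end{equation}

For $E\subseteq\Z_N$, let $\Lambda(E)$ be the set of primes dividing at least one integer $b$ with $0<|b|\le2MN$ and $\bar b\in E$. There are $O(|E|)$ such integers, so $|\Lambda(E)|\ll|E|\log N$.

Suppose that $n$ is not a sum of $h$ elements of $F[\Pi]$. Then some $a_i$ in \eqref{rep} lies outside $F[\Pi]$. One possibility is that $P(a_i)\in\Pi$, and by \eqref{avoid} this has probability at most $|\Pi|N^{-\theta+o(1)}$. Otherwise $P(a_i)=P(a')$ for some $a'\in F$ with $a'\ne a_i$. We have $\bar a'\in X_j+t_j+Q'$ for some $j$, and there are three cases.

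\medskip
\noindent\textbf{Case 1.} $j=i$. The prime $P(a_i)$ divides the nonzero integer $a_i-a'$, so
\[
P(a_i)\in\Lambda(x_i-X_i+Q'-Q').
\]

\noindent\textbf{Case 2.} $j\ne i$ and $h=2$. The prime $P(a_i)$ divides $a_i+a'$, and $t_i+t_j=0$, so
\[
P(a_i)\in\Lambda(x_i+X_j+Q'+Q').
\]

\noindent\textbf{Case 3.} $j\ne i$ and $h\ge3$. The prime $P(a_i)$ divides $a'$, so
\[
P(a_i)\in\Lambda(X_j+t_j+Q').
\]

Each of these three sets of primes has at most $N^{1/h+o(1)}$ elements. The first two are not random, so \eqref{avoid} applies to them directly. The third depends only on $t_j$, which is independent of $t_i$, so \eqref{avoid} applies after conditioning on $t_j$. Each case therefore has probability at most $N^{1/h-\theta+o(1)}$. Summing over $i$ and $j$ proves (c), and completes the proof of Theorem \ref{dense}. \qed

\section{Proof of Theorems \ref{main} and \ref{range}}

\subsection{Proof of Theorem \ref{main}}

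Integers greater than $1$ with distinct largest prime factors are multiplicatively independent. Indeed, suppose that they satisfy a nontrivial relation, and among the elements with nonzero exponent take the one for which $P(a)$ is largest. The prime $P(a)$ divides none of the others, so it cannot cancel.

Let
\[
G^*=\{a\ge2:\ P(a)>a^{3/5}\}.
\]
An integer $a\le x$ has at most one prime factor greater than $x^{3/5}$, and if it has one then $a\in G^*$. By Mertens' theorem,
\begin{equation}\label{mertens}
G^*(x)\ge\sum_{x^{3/5}<p\le x}\left\lfloor\frac xp\right\rfloor=\Big(\log\frac53+o(1)\Big)x,
\end{equation}
where $p$ runs over primes. Here $\log(5/3)=0.5108\ldots>1/2$, and $3/5>1/h$ for every $h\ge2$. So Theorem \ref{dense}(ii) gives a thin asymptotic basis $A^*\subseteq G^*$ of order $h$ on which $P$ is injective. It is multiplicatively independent, and the case $h=2$ is Theorem \ref{main}. \qed

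\subsection{Proof of Theorem \ref{range}}

Let $A^*$ be the basis of order $h$ just obtained, and let $C_h$ be an admissible implied constant in \eqref{regular} for $A^*$. Let $U$ be the set of primes greater than $x_0$ which are not of the form $P(a)$ with $a\in A^*$. Then $U$ is disjoint from $A^*$, and $P$ is injective on $A^*\cup U$. Hence every set between $A^*$ and $A^*\cup U$ is a multiplicatively independent asymptotic basis of order $h$.

If $a\in A^*$ and $P(a)\le y$, then $a<y^{5/3}$. So $U$ omits only $O(A^*(y^{5/3})+1)=O(y^{5/6})$ of the primes up to $y$. By the prime number theorem, as $y\to\infty$,
\begin{equation}\label{pnt}
U(y)-U(x)=\frac{y-x+o(y)}{\log y}\qquad\text{uniformly for }x_0\le x\le y.
\end{equation}
For $x_0\le x\le y$, the hypotheses on $f$ give
\begin{equation}\label{growth}
f(y)-f(x)\ge\frac{f(x)}{x^{1/h}}\big(y^{1/h}-x^{1/h}\big)\ge C_h\big(y^{1/h}-x^{1/h}\big),\qquad f(x)\ge\frac xyf(y).
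\end{equation}

Start with $A^*$ and examine the primes $p\in U$ in increasing order. Add $p$ if the resulting set has at most $f(p)$ elements up to $p$, and reject it otherwise. The final set $A$ satisfies $A(p)\le f(p)$ at every added prime and $A(p)>f(p)-1$ at every rejected prime.

Let $y$ be large. First let $x$ be the last added prime up to $y$, or $x=x_0$ if there is none. Then $A(x)\le f(x)+O(1)$. By \eqref{regular} and \eqref{growth},
\[
A(y)=A(x)+A^*(y)-A^*(x)\le f(y)+O(y^{2/(3h)})=(1+o(1))f(y).
\]
Next let $x$ be the last rejected prime up to $y$, or $x=x_0$ if there is none. Then $A(x)\ge f(x)-O(1)$, and $A$ contains $U\cap(x,y]$. Using $f(y)\log y\le y$, \eqref{pnt} and \eqref{growth}, we get
\[
A(y)\ge\frac xyf(y)-O(1)+\frac{f(y)\log y}{y}\big(U(y)-U(x)\big)=(1+o(1))f(y).
\]
Thus $A(y)\sim f(y)$. \qed

\section{Proof of Theorem \ref{logn}}

Let $c$ be a large constant and put $\alpha(a)=c\sqrt{(\log a)/a}$. The elements $a\in G^*$ with $P(a)=p$ are the numbers $mp$ with $1\le m<p^{2/3}$, and
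\[
\sum_{m<p^{2/3}}\alpha(mp)\ll c\,p^{-1/6}\sqrt{\log p}.
\]
So this sum is at most $1$ for all primes $p$ greater than some $p_0=p_0(c)\ge3$. Independently for each such prime, select at most one of these numbers, taking $mp$ with probability $\alpha(mp)$. Let $A$ be the set of selected numbers. In every outcome $P$ is injective on $A$, so $A$ is multiplicatively independent.

Let $\xi_a$ be the indicator of the event $a\in A$. Then
\[
r(A,n)=\sum_{1\le a<n/2}\xi_a\xi_{n-a}.
\]
The pairs $\{a,n-a\}$ are disjoint, so the terms of this sum are negatively associated by Lemma \ref{na}(i) and (ii). The term indexed by $a$ has expectation $\alpha(a)\alpha(n-a)$ if $a,n-a\in G^*$ and the primes $P(a)$, $P(n-a)$ are distinct and greater than $p_0$. Otherwise it is zero. In particular $\EE(r(A,n))\ll c^2\log n$.

By \eqref{mertens}, at least $2G^*(n-1)-(n-1)\gg n$ integers $a$ satisfy $a,n-a\in G^*$. Only $O_c(1)$ of them have $P(a)\le p_0$ or $P(n-a)\le p_0$. If $P(a)=P(n-a)$, then this prime divides $n$ and exceeds $(n/2)^{3/5}$. A large $n$ has at most one such prime divisor, so this excludes only $O(n^{2/5})$ further values of $a$. Hence $\gg n$ terms of the sum have expectation at least $\alpha(n)^2=c^2(\log n)/n$. It follows that
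\[
\EE(r(A,n))\asymp c^2\log n
\]
for $n$ large in terms of $c$, with absolute implied constants.

Choose $c$ so that $\EE(r(A,n))\ge24\log n$ for all large $n$. By Lemma \ref{na}(iii), the probability that $r(A,n)$ differs from its expectation by at least half of that expectation is at most $2n^{-2}$. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $n$. Therefore $r(A,n)\asymp\log n$ for all large $n$. \qed

\end{document}
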